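\documentclass[12pt]{article}
\usepackage{a4wide,amssymb,amsmath}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Ad}{\operatorname{Ad}}
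\newenvironment{proof}{\noindent\textit{Proof.}}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corl}{Corollary}

\begin{document}

\title{Khintchine--Jarn\'{\i}k theory of Diophantine\\ approximation on nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how closely words in $k$ elements of a nilpotent Lie group $G$ approach the identity. Aka, Breuillard, Rosenzweig and de Saxc\'e determined the almost sure exponent for rational $G$. They asked what happens at this exponent, and whether there is a Jarn\'{\i}k type theorem. The first question is settled here for every rational $G$ and every $k$. For large $k$ we prove a complete Khintchine type theorem, together with its Hausdorff measure version in codimension less than one. When the last term of the lower central series is a line, this answers the second question for large $k$ and all exponents.
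\end{abstract}

{\small
\noindent\emph{Key words and phrases}: Metric Diophantine approximation, nilpotent Lie groups, word maps, Khintchine type theorem, Hausdorff measure

\medskip
\noindent\emph{AMS Subject classification}: 11J83, 22E25, 11K60, 37A17
}

\section{Introduction}

\subsection{Background and main results}

Throughout, $G$ is a connected and simply connected nilpotent Lie group of dimension $d$ and step $s$, and $\dist$ is a left invariant Riemannian distance on $G$. We write $\fg$ for the Lie algebra, $\fg^{(s)}$ for the last non-zero term of its lower central series, and $d_s:=\dim\fg^{(s)}$. The group is \emph{rational} if $\fg$ has a basis with rational structure constants. An \emph{approximating function} is a non-increasing function $\psi:\R^+\to\R^+$ tending to zero.

A tuple $x\in G^k$ generates a subgroup $\Gamma_x$ with a word length $\ell$. Our object of study is the set
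$$
\cW_k(\psi):=\big\{x\in G^k:\ \dist(w,1)<\psi(\ell(w))\ \text{ for infinitely many } w\in\Gamma_x\big\}.
$$
The \emph{exponent} $\alpha(x)\in[0,\infty]$ is the supremum of those $\tau>0$ for which $x\in\cW_k(n\mapsto n^{-\tau})$. If $G=\R^d$ and $k>d$, words are systems of linear forms, and the Khintchine type theorem for small linear forms (see \cite{HL}) says that $\cW_k(\psi)$ is null or conull according as $\sum n^{k-d-1}\psi(n)^d$ converges or diverges. We seek statements of the same precision for non-commutative $G$.

Diophantine properties of words in Lie groups were brought to attention by Gamburd, Jakobson \& Sarnak \cite{GJS}, and the nilpotent theory is due to Aka, Breuillard, Rosenzweig \& de Saxc\'e \cite{ABRS1,ABRS2}. They showed that $\alpha(x)$ is almost everywhere equal to a constant $\alpha_k$, and for rational $G$ they computed $\alpha_k$ by the method of Kleinbock \& Margulis \cite{KM}. A Roth type theorem for algebraic tuples followed in \cite{BdS}. These results are all at the level of exponents. In \cite[\S2]{ABRS2} the following two problems are raised. (The exponents there are ours divided by the degree of growth of $\Gamma_x$.)

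\medskip
\noindent\textbf{Problem 1.} Is the set of $x$ with $\inf_{w\ne1}\ell(w)^{\alpha_k}\dist(w,1)>0$ null or conull?

\smallskip
\noindent\textbf{Problem 2.} What is the Hausdorff dimension of the set of $x$ with $\alpha(x)>\tau$?
\medskip

Both are questions of weighted approximation on a manifold of matrices, which need not be extremal. For a single linear form on a non-degenerate manifold the Lebesgue theory is available \cite{BKM,BBKM}. For several forms a Khintchine type theorem is proved for a special class of manifolds in \cite{BBB}, where the general case is left open.

To state our results, let $\eta_k(G)$ be the degree of polynomial growth of $\Gamma_x$ for almost every $x\in G^k$. Every subspace $\fz\subset\fg^{(s)}$ is central, so we may put
\begin{equation}\label{eta}
\eta(\fz):=\eta_k(G)-\eta_k(G/\exp\fz),\qquad m_r:=\max\{\eta(\fz):\fz\subset\fg^{(s)},\ \dim\fz=r\}.
\end{equation}
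For $0\le\theta<1$ the relevant series turns out to be
$$
S_\theta(\psi):=\sum_{r=1}^{d_s}\ \sum_{n=1}^\infty n^{m_r-1}\left(\frac{\psi(n)}{n^s}\right)^{r-\theta}.
$$
We say that $G$ has \emph{property} {\bf L} if the tuple $\mathbf c$ of structure constants of $\fg$ in some basis satisfies a Liouville inequality: for each $h$ there is $C$ such that every integer polynomial $P$ of degree at most $h$ and height at most $H$, where $H\ge2$, has $P(\mathbf c)=0$ or $|P(\mathbf c)|\ge H^{-C}$. All groups with rational or algebraic structure constants have property {\bf L}. Let $\cH^t$ denote $t$-dimensional Hausdorff measure on $G^k$.

\begin{theorem}\label{t1}
Let $G$ have property {\bf L} and let $0\le\theta_0<1$. There is $k_0$ such that for all $k\ge k_0$, all $\theta\in[0,\theta_0]$ and all approximating functions $\psi$,
$$
\cH^{kd-\theta}\big(\cW_k(\psi)\big)=0\qquad\text{if}\qquad S_\theta(\psi)<\infty .
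$$
If $d_s=1$, then $k_0$ does not depend on $\theta_0$.
\end{theorem}

The criterion is sharp.

\begin{theorem}\label{t2}
The number $k_0$ in Theorem~\ref{t1} can be chosen so that, for the same $k,\theta,\psi$ and every ball $B\subset G^k$,
$$
\cH^{kd-\theta}\big(\cW_k(\psi)\cap B\big)=\cH^{kd-\theta}(B)\qquad\text{if}\qquad S_\theta(\psi)=\infty .
$$
\end{theorem}

Our last result settles Problem~1 for rational groups, with no restriction on $k$.

\begin{theorem}\label{t3}
Let $G$ be rational and $k\ge1$. If $\alpha_k>0$, then
$$
\inf_{w\in\Gamma_x\setminus\{1\}}\ell(w)^{\alpha_k}\dist(w,1)=0\qquad\text{for almost every }x\in G^k.
$$
If $\alpha_k=0$, then $\Gamma_x$ is discrete, and so the infimum is positive, for almost every $x$.
\end{theorem}

\subsection{Remarks and corollaries}

\noindent\emph{Remark 1.} Theorem~\ref{t2} needs a lower bound on $k$. For pairs in the three-dimensional Heisenberg group $S_0(\psi)=\sum\psi(n)/n$ may diverge, although almost every pair generates a discrete subgroup.

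\smallskip
\noindent\emph{Remark 2.} Theorem~\ref{t1} needs an arithmetic hypothesis, since there are groups of step six with $\alpha_k=\infty$ for all large $k$ \cite{ABRS1}.

\smallskip
\noindent\emph{Remark 3.} If $G$ is rational and $d_s=1$, the words of top degree amount to one linear form on a manifold. The case $\theta=0$ is then within reach of \cite{BKM,BBKM}. Those papers do not cover $d_s>1$, or convergence for $\theta>0$.

\medskip
Since $\cH^{kd}$ is a Haar measure, the choice $\theta=0$ gives the analogue of Khintchine's theorem.

\begin{corl}
Let $G$ have property {\bf L} and let $k$ be large. Then $\cW_k(\psi)$ is null if $S_0(\psi)$ converges and conull otherwise. In particular $\alpha_k=\max_r m_r/r-s$. If $r_*$ is the least index attaining this maximum and $\psi(n)=n^{-\alpha_k}(\log n)^{-\lambda}$ for large $n$, then $\cW_k(\psi)$ is conull exactly when $\lambda\le1/r_*$.
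\end{corl}

For $\psi(n)=n^{-\tau}$ the series $S_\theta(\psi)$ converges exactly when $\theta$ is less than
$$
\theta(\tau):=\min_{1\le r\le d_s}\Big(r-\frac{m_r}{\tau+s}\Big).
$$
As $\theta(\tau)$ is continuous in $\tau$, we obtain the following contribution to Problem~2.

\begin{corl}\label{c2}
Let $G,\theta_0,k$ be as in Theorems~\ref{t1} and \ref{t2}. If $\tau\ge\alpha_k$ and $\theta(\tau)<\theta_0$, then $\dim\{x:\alpha(x)>\tau\}=kd-\theta(\tau)$. If $d_s=1$, then
$$
\dim\{x\in G^k:\alpha(x)>\tau\}=kd-1+\frac{m_1}{\tau+s}\qquad\text{for every }\tau\ge\alpha_k .
$$
\end{corl}

The last formula applies to the Heisenberg groups, with $m_1=k(k-1)$. It also applies to the unipotent upper triangular matrices of size $s+1$, where Witt's formula gives $m_1=\sum_{j\mid s}\mu(j)k^{s/j}$ with $\mu$ the M\"obius function.

\subsection{Open directions}

\noindent\emph{Few generators.} We do not obtain a Khintchine or Jarn\'{\i}k type theorem for $k<k_0$. The proof of Theorem~\ref{t3} relies on Ratner's theorem and gives no rate.

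\medskip
\noindent\emph{Large codimension.} When $d_s>1$, Problem~2 remains open outside the range of Corollary~\ref{c2}. There one must account for special words whose zero sets are larger than expected.

\subsection{Standing assumptions and notation}\label{conv}

We identify $G$ with $\fg$ by the exponential map, and $\fg$ with $\R^d$ by a basis as in property {\bf L}. Thus $G^k=\R^D$ with $D:=kd$, and $\dist(y,1)\asymp|y|$ near the identity. Here $|\cdot|$ is the Euclidean norm; applied to a set it is Lebesgue measure. For a real polynomial $F$, $\|F\|$ is the largest modulus of a coefficient. The orthogonal projection of $\xi\in\R^d$ to a subspace $\fz$ is $\xi_\fz$.

Let $\cL$ be the Lie ring of polynomial maps $\fg^k\to\fg$ generated over $\Z$ by the coordinates $x_1,\dots,x_k$. It is the direct sum of its parts $\cL_\va$ of multidegree $\va\in\Z_{\ge0}^k$, with total degree $1\le|\va|\le s$. After an order preserving renaming of variables, $\cL_\va$ is one of finitely many free abelian groups which do not depend on $k$. We fix a basis, and hence a Euclidean norm, in each of these. For real $n\ge1$ let
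$$
\cL(n):=\{v\in\cL:\ |v_\va|\le n^{|\va|}\ \text{ for all }\va\}.
$$

\begin{lemma}[{\cite[Lemma~3.5]{ABRS1}}]\label{words}
There are positive integers $q,q'$ depending on $G$ and $k$ such that $qw\in\cL(q'n)$ for every word map $w$ of length at most $n$, and $qv$ is a word map of length at most $q'n$ for every $v\in\cL(n)$.
\end{lemma}

Let $\cN$ be the union of the zero sets of the non-zero elements of $\cL$. It has dimension at most $D-1$ and so is negligible for all our theorems. For $x\notin\cN$, distinct word maps give distinct elements of $\Gamma_x$.

For a subspace $\fz\subset\fg$, a superscript $\fz$ selects the maps with all values in $\fz$. Put $\eta(\fz):=\sum_\va|\va|\rank\cL^\fz_\va$. By Lemma~\ref{words} this agrees with \eqref{eta} when $\fz\subset\fg^{(s)}$. We always write
$$
K:=\binom ks,\qquad X:=n^s,\qquad \omega:=\frac{1-\theta_0}{d_s-\theta_0}.
$$
In \S\S\ref{s2}--\ref{s3}, $k$ is large in terms of $G$ and $\omega$ only, and $n$ is large in terms of $k$. Note that $\omega=1$ if $d_s=1$. In those sections the constants $C_i,c_i$ depend on $G$ alone, whereas constants implied by $\ll$ may also depend on $k$, on $\theta$ and on a fixed ball. The symbol $o(K)$ refers to $k\to\infty$ and is uniform in all other parameters. Thus $X^{o(K)}$ absorbs fixed powers of $X$ as well as implied constants.

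Let $M$ be the group of multilinear elements of degree $s$ in $s$ given variables. For each of the $K$ subsets $S\subset\{1,\dots,k\}$ of size $s$, an element $v\in\cL$ has a component $v_S\in M$ which is multilinear in $(x_j)_{j\in S}$. There are only $o(K)$ other components. For $v\in\cL(n)$ they can be chosen in $X^{o(K)}$ ways, and
\begin{equation}\label{etaM}
sK\rank M^\fz\ \le\ \eta(\fz)\ \le\ sK\rank M^\fz+o(K).
\end{equation}
We call $\fz$ \emph{admissible} if it is non-zero and is spanned by the values of $M^\fz$. Its \emph{height} $H(\fz)$ is then the least $H\ge2$ such that the values of the elements of $M^\fz$ of norm at most $H$ span $\fz$. Admissible subspaces lie in $\fg^{(s)}$, which is itself admissible, and they satisfy $\eta(\fz)\ge sK$. Property {\bf L} is used only through the next lemma.

\begin{lemma}\label{liou}
There is $C_0\ge1$ with the following property. Let $H\ge2$, let $\mathcal U$ be a set of elements of $\cL$ all of whose components have norm at most $H$, and let $\fz$ be the span of their values. Then
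$$
\max_{u\in\mathcal U}\|\xi\cdot u\|\ge H^{-C_0}|\xi_\fz|\qquad(\xi\in\R^d).
$$
For given $H$, at most $H^{C_0}$ subspaces $\fz$ arise in this way.
\end{lemma}

\begin{proof}
The space $\fz$ has a basis consisting of coefficient vectors of elements of $\mathcal U$. The entries of these vectors are integer polynomials in $\mathbf c$ of degree less than $s$ and height $O(H)$, uniformly in $k$. This gives the count. By property {\bf L} the Gram determinant of the basis is at least a fixed negative power of $H$, and hence so is its least singular value.
\end{proof}

\section{The convergence theory}\label{s2}

In this section we prove Theorem~\ref{t1}. Let $\mu$ be the standard Gaussian measure on $\R^D$. The main step is the following estimate, which says that, apart from a few exceptions, words are on average no more likely to be small than systems of linear forms.

\begin{prop}\label{main}
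Let $0<\ve\le X^{-K/(2d)}$. There is a set $\cE\subset\cL(n)$ with $\#\cE\le X^{o(K)}\log(1/\ve)$ such that, for every subspace $\fa\subset\fg$,
$$
\sum_{v\in\cL^\fa(n)\setminus\cE}\mu\{|v|\le\ve\}\ \ll\ \Sigma:=\max_{\fz\subset\fa\ \mathrm{admissible}}\ n^{\eta(\fz)}\Big(\frac\ve X\Big)^{\dim\fz}.
$$
\end{prop}

\subsection{Proof of Theorem~\ref{t1} modulo Proposition~\ref{main}}

Put $\phi_j:=2^{-js}\psi(2^j)$ and $S(\fz):=\sum_j2^{j\eta(\fz)}\phi_j^{\dim\fz-\theta}$.

\begin{lemma}\label{series}
We have $S_\theta(\psi)<\infty$ if and only if $S(\fz)<\infty$ for all admissible $\fz$. In that case, for large $j$,
\begin{equation}\label{decay}
\phi_j\le2^{-jsK/d}\qquad\text{and}\qquad\phi_j^{1-\theta}\le2^{-jsK\omega}.
\end{equation}
\end{lemma}

\begin{proof}
By monotonicity, $S_\theta(\psi)$ converges if and only if $S(\fy)$ does for all non-zero $\fy\subset\fg^{(s)}$. Suppose this is known for admissible subspaces. The case of $\fg^{(s)}$ gives $\phi_j^{d_s-\theta}\le2^{-jsK}$ for large $j$, whence \eqref{decay}. If $\fy$ is not admissible, the values of $M^\fy$ span some $\fz\subsetneq\fy$, and $\eta(\fy)\le\eta(\fz)+o(K)$ by \eqref{etaM}. By \eqref{decay}, the terms of $S(\fy)$ are eventually at most those of $S(\fz)$ if $\fz\ne0$, and at most $2^{-j}$ if $\fz=0$.
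\end{proof}

The exceptional words are handled one at a time.

\begin{lemma}\label{cover}
Let $B\subset\R^D$ be a ball, $0\ne v\in\cL(n)$ and $\rho:=(X^{C_0}\ve)^{1/s}\le1$. Then the set $\{x\in B:|v(x)|\le\ve\}$ can be covered by $\ll\rho^{1-D}$ balls of radius $\rho$.
\end{lemma}

\begin{proof}
We may suppose $\rho$ small. By Lemma~\ref{liou} there is a unit vector $\xi$ such that $F:=\xi\cdot v$ has $\|F\|\ge X^{-C_0}$. At a point $x$ of our set, $|F(x)|\le\rho^s\|F\|$. The oscillation of $F$ on the ball $B':=B(x,b\rho)$ is $\gg(b\rho)^s\|F\|$, so it exceeds $|F(x)|$ if $b$ is a large constant. Hence $\sup_{B'}|F|\ll\rho\sup_{B'}|\partial_iF|$ for some $i$. As the degree is bounded, $|F|<b'\rho|\partial_iF|$ on a subset of $B'$ of measure $\gg\rho^D$, for a constant $b'$. On a line in the $i$-th direction this inequality holds only within $sb'\rho$ of a complex root of $F$. So it defines a subset of $2B$ of measure $\ll\rho$. Now let $x$ run through a maximal $\rho$-separated subset of our set.
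\end{proof}

Suppose that $S_\theta(\psi)<\infty$ and fix a ball $B$. Let $n:=q'2^{j+1}$ and $\ve:=b\psi(2^j)$ with $b$ a large constant, so that $\ve/X\asymp\phi_j$. By Lemma~\ref{words}, if $x\in\cW_k(\psi)\setminus\cN$, then for infinitely many $j$ there is a non-zero $v\in\cL(n)$ with $|v(x)|\le\ve/2$. By \eqref{decay}, Proposition~\ref{main} applies for large $j$. We take $\fa=\fg$.

Each $v\in\cL(n)$ has Lipschitz constant $\ll X$ on $2B$. So $\{x\in B:|v(x)|\le\ve/2\}$ is covered by non-overlapping cubes of side $\asymp\phi_j$ contained in $\{|v|\le\ve\}$. Over all $v\notin\cE$, the $(D-\theta)$-th powers of their diameters add up to
$$
\ll\ \phi_j^{-\theta}\sum_{v\notin\cE}\mu\{|v|\le\ve\}\ \ll\ \max_{\fz\ \mathrm{admissible}}2^{j\eta(\fz)}\phi_j^{\dim\fz-\theta}.
$$
This is summable in $j$, because the pair $(\eta(\fz),\dim\fz)$ takes finitely many values. By Lemma~\ref{cover} and \eqref{decay}, the corresponding sum for the non-zero $v\in\cE$ is
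$$
\ll X^{o(K)}\log(1/\ve)\,\ve^{(1-\theta)/s}\ll X^{o(K)}\phi_j^{(1-\theta)/(2s)}\ll X^{o(K)-\omega K/(2s)}\ll X^{-1},
$$
which is also summable. The Hausdorff--Cantelli lemma gives $\cH^{D-\theta}(\cW_k(\psi)\cap B)=0$.

\subsection{Preliminaries for Proposition~\ref{main}}

For a real polynomial $F$ let $I(F):=\int e^{2\pi iF}d\mu$. Let $v\ne0$, let $\fy$ be the span of its values and let $r:=\dim\fy$. Majorising the indicator of the unit ball of $\fy$ by a Schwartz function with Fourier support in the unit ball, we find that
\begin{equation}\label{esseen}
\mu\{|v|\le\ve\}\ \ll\ \ve^r\int_{\xi\in\fy,\ |\xi|\le1/\ve}|I(\xi\cdot v)|\,d\xi .
\end{equation}
For a threshold $T_0$ fixed below, we shall bound separately the total contributions of

\medskip
\hspace*{8ex}\textbf{Case A}\quad the frequencies $|\xi|\le T_0$,

\smallskip
\hspace*{8ex}\textbf{Case B}\quad the frequencies $|\xi|>T_0$.

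\subsubsection{Blocks and multilinear forms}

A \emph{block of size $m$} is a tuple $J=(J_1,\dots,J_s)$ of disjoint $m$-element subsets of $\{1,\dots,k\}$. Its \emph{transversals} are the $m^s$ sets $S$ consisting of one element from each $J_i$. The $l$-th \emph{diagonal} transversal consists of the $l$-th smallest element of each $J_i$. For $F$ of degree at most $s$, let $F_J$ be the sum of the multilinear components $F_S$ over all transversals, and define $v_J$ likewise. Then $F_J$ is an $s$-linear form in the vectors $y_i:=(x_j)_{j\in J_i}\in\R^{md}$.

Part (c) below is Weyl differencing. Part (d) is a Gaussian version of the approximate subadditivity of analytic rank, due over finite fields to Gowers \& Wolf \cite{GW}.

\begin{lemma}\label{gauss}
Let $F$ have degree at most $s$ and let $a,b$ be $s$-linear forms in $y_1,\dots,y_s$. Then
\begin{itemize}
\item[\rm(a)] $|I(F)|\ll\|F\|^{-1/s}$ if $F(0)=0$;
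\item[\rm(b)] $0<I(a)\le I(ta)\le1$ for $|t|\le1$, and $I(a)\gg(1+\|a\|)^{-md}$ if $s\ge2$;
\item[\rm(c)] $|I(F)|^{2^s}\le I(2^{s/2}F_J)\le I(F_J)$;
\item[\rm(d)] $I(a\pm b)\ge(I(a)I(b))^{2^s}$.
\end{itemize}
\end{lemma}

\begin{proof}
By \cite[Proposition~2.1]{SW}, the integral of $e^{2\pi iF}$ over a convex subset of the unit ball is $\ll\|F\|^{-1/s}$. After rescaling, the integral over $\{|x|\le t\}$ is $\ll(1+t)^D\|F\|^{-1/s}$. Integration against $te^{-t^2/2}dt$ gives (a).

Integrating out $y_s$ gives $I(a)=\int\exp(-2\pi^2|a(y_1,\dots,y_{s-1},\cdot)|^2)\,d\mu$. This proves the first part of (b). For the second, restrict to $|y_1|\le(1+\|a\|)^{-1}$ and $|y_2|,\dots,|y_{s-1}|\le1$.

For (c), fix the variables outside $J$ and apply Cauchy's inequality once for each $y_i$, introducing an independent copy $y_i'$. The differencing removes every monomial which misses some $y_i$. What is left of the phase is $F_J(y_1-y_1',\dots,y_s-y_s')$, and $y_i-y_i'$ is distributed as $\sqrt2\,y_i$.

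Finally, $I(a)I(b)$ is the mean of $e^{2\pi iF}$ for $F=a\big(\frac{y+y'}{\sqrt2}\big)\pm b\big(\frac{y-y'}{\sqrt2}\big)$, with $y,y'$ independent Gaussians. For fixed $y'$ we have $F_J=2^{-s/2}(a\pm b)$, so (d) follows from (c).
\end{proof}

The diagonal transversals are pairwise disjoint. So if $a=a_1+\dots+a_m$, with $a_l$ belonging to the $l$-th of them, then
\begin{equation}\label{diag}
I(a)=\prod_{l}I(a_l)\ll\prod_l\min\{1,\|a_l\|^{-1/s}\}.
\end{equation}

\subsubsection{A counting lemma}

Consider functions which attach one of $L$ labels to each $s$-element subset of $\{1,\dots,k\}$. The next statement combines Natarajan's lemma \cite{Na}, whose short proof we include, with a theorem of Erd\H os.

\begin{lemma}\label{count}
Fix $m$ and let $\mathcal P$ be a family of such functions. Suppose that there is no block of size $m$ on which two members of $\mathcal P$ differ at every diagonal transversal and agree at all the other transversals. Then $\#\mathcal P\le2^KL^{o(K)}$.
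\end{lemma}

\begin{proof}
A \emph{cube} is a possibly empty collection of sets $S$, with a pair of distinct labels for each. It is \emph{shattered} if every selection of one label from each pair extends to a member of $\mathcal P$. By induction on the number of coordinates $S$, at least $\#\mathcal P$ cubes are shattered. Indeed, split $\mathcal P$ according to the label at one coordinate. A cube in the other coordinates which is shattered by $j\ge1$ of the parts gives $1+\binom j2\ge j$ cubes shattered by $\mathcal P$.

By hypothesis, a shattered cube does not contain all the transversals of a block. An $s$-uniform hypergraph on $k$ vertices without a complete $s$-partite subhypergraph with parts of size $m$ has $o(K)$ edges \cite{Er}. So at most $2^KL^{o(K)}$ cubes are shattered.
\end{proof}

\subsection{Treatment of Case A}

\begin{prop}\label{low}
There is $c_1>0$ with the following property. Let $\fz$ be admissible with $H:=H(\fz)\le X$, let $\xi\in\fz$ and put $T:=1+X|\xi|$. Then, uniformly in $\fz$ and $\xi$,
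$$
\sum_{v\in\cL^\fz(n)}|I(\xi\cdot v)|\ \ll\ n^{\eta(\fz)}H^{-K/2}\big(T^{-d-1}+X^{-c_1K}\big).
$$
\end{prop}

\begin{proof}
Let $\nu:=\rank M^\fz$ and $\cM:=\{u\in M^\fz:|u|\le X\}$. All successive minima of $M^\fz$ are at least $1$, and the last is at least $H/2$. Hence $\#\cM\ll X^\nu/H$, and the same bound holds for the radius $2X$. Therefore $\#\cL^\fz(n)\ll n^{\eta(\fz)}H^{-K}$. We may thus assume that $T$ is large, and it suffices to count the \emph{bad} $v$, meaning those with $|I(\xi\cdot v)|>T^{-d-1}$.

For $u'\in\cM$ let $\cS:=\{u\in\cM:\|\xi\cdot(u-u')\|\le T^{1/2}\}$. Lemma~\ref{liou} provides $u_0\in M^\fz$ with $|u_0|\le H$ and $\|\xi\cdot u_0\|\ge H^{-C_0}|\xi|$. A progression $u+\Z u_0$ which meets $\cM$ has at least $X/H$ elements of norm at most $2X$, so there are $\ll X^{\nu-1}$ such progressions. Each contains $\ll1+XH^{C_0}T^{-1/2}$ elements of $\cS$. Put $Y:=\min\{X,T\}$. If $H^{C_0}\le T^{1/4}$ we get $\#\cS\ll X^\nu Y^{-1/4}$. Otherwise $\#\cS\le\#\cM\ll X^\nu Y^{-1/(4C_0)}$. Taking a geometric mean with the bound for $\#\cM$, in both cases
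\begin{equation}\label{conc}
\#\cS\ll X^\nu H^{-1/2}Y^{-1/(8C_0)}.
\end{equation}

Let $J$ be a block of size $m:=2^{2s+3}s(d+1)$, and let $v,v'$ be bad elements which agree at its non-diagonal transversals. By Lemma~\ref{gauss}(c,d),
$$
I\big(\xi\cdot(v_J-v_J')\big)\ge T^{-2^{2s+1}(d+1)}=T^{-m/(4s)}.
$$
If $\|\xi\cdot(v_S-v'_S)\|>T^{1/2}$ at every diagonal $S$, then \eqref{diag} would bound the left side by $O(T^{-m/(2s)})$. So, once the non-diagonal part of $v_J$ is given, one of the $m$ diagonal components of a bad $v$ is confined to a set satisfying \eqref{conc}.

Choose $s$ groups of $\lfloor k/(sm)\rfloor$ sets of size $m$, all disjoint. Taking one set from each group gives $p:=\lfloor k/(sm)\rfloor^s$ blocks, no two of which share a transversal. Hence the number of bad $v$ is $\ll n^{\eta(\fz)}H^{-K/2}Y^{-p/(8C_0)}$. For a suitable $c_1$ and large $k$ we have $p/(8C_0)\ge c_1K\ge d+1$, and the proposition follows.
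\end{proof}

We now fix $T_0:=X^{c_2K}$, where $c_2:=\frac1{2d}\min\{c_1,\frac1{2d}\}$. For $v\in\cL^\fa(n)$ let $\fz\subset\fy$ be the span of the values of all the components $v_S$. The $X^{o(K)}$ elements of $\cL(n)$ with $\fz=0$ are placed in $\cE$. For the others, $\fz$ is one of at most $X^{C_0}$ admissible subspaces of height at most $X$, and each $\fz$ comes from at most $X^{o(K)}n^{\eta(\fz)}$ elements. Therefore
\begin{equation}\label{crude}
\sum_{v\in\cL^\fa(n)\setminus\cE}\ve^{\dim\fz}\le X^{o(K)}\Sigma .
\end{equation}
If $\fz\ne\fy$, the contribution of Case A to \eqref{esseen} is $\ll\ve^{\dim\fz+1}T_0^d\le\ve^{\dim\fz}X^{-K/(4d)}$. By \eqref{crude} these terms add up to $\ll\Sigma$. By Proposition~\ref{low}, the elements with a given $\fz=\fy$ contribute
$$
\ll\ve^rn^{\eta(\fz)}H(\fz)^{-K/2}\big(X^{-r}+T_0^dX^{-c_1K}\big)\ll H(\fz)^{-K/2}\,\Sigma .
$$
By Lemma~\ref{liou}, $\sum_\fz H(\fz)^{-K/2}$ converges for large $k$. So Case A contributes $\ll\Sigma$.

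\subsection{Treatment of Case B}

For large frequencies the saving $X^{-c_1K}$ is too weak. We show instead that a word whose Fourier transform decays slowly in certain directions is almost as rare as a word which vanishes identically in those directions. Put $A:=2sd(d+1)$.

\begin{prop}\label{high}
There is $C_1$ with the following property. Let $\fy\ne0$ be a subspace of $\fg$ and let $R\ge X^{C_1}$. Then one can attach to each $v\in\cL^\fy(n)$ a subspace $\fz\subset\fy$, either zero or admissible of height at most $2X$, so that
\begin{itemize}
\item[\rm(i)] $|I(\xi\cdot v)|\le R^{-A}$ for all $\xi\in\fy$ with $|\xi|\le R^A$ and $|\xi_\fz|\ge R$;
\item[\rm(ii)] each $\fz$ is attached to at most $X^{o(K)}n^{\eta(\fz)}$ elements.
\end{itemize}
\end{prop}

\subsubsection{Case B modulo Proposition~\ref{high}}

Consider a shell $T\le|\xi|\le2T$ with $T=2^jT_0\le1/\ve$. Put $R:=T^{1/(2sd)}$. Then $R^A=T^{d+1}$, and $R\ge X^{C_1}$ for large $k$. Apply Proposition~\ref{high} to each of the at most $X^{C_0}$ possible spans $\fy$, and let $\fz$ now denote the subspace attached to $v$. We add to $\cE$ every $v$ for which $\fz=0$ in some shell. By (ii) there are at most $X^{o(K)}\log(1/\ve)$ of these. This completes the definition of $\cE$, which does not depend on $\fa$.

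By (i), the part of the shell with $|\xi_\fz|\ge R$ contributes $\ll\ve^r/T$ to \eqref{esseen}. By \eqref{crude} the sum of this over $v$ is at most $X^{o(K)}\Sigma/T$.

The rest of the shell has volume $\ll R^dT^{r-\dim\fz}$. On it, Lemmas~\ref{liou} and \ref{gauss}(a) give $|I(\xi\cdot v)|\ll X^{C_0}T^{-1/s}$. As $\ve T\le1$, it contributes $\ll\ve^{\dim\fz}X^{C_0}T^{-1/(2s)}$. By (ii) the sum of this over $v$ is at most $X^{o(K)}T^{-1/(2s)}\Sigma$.

Summing over the shells, Case B contributes $\ll X^{o(K)}T_0^{-1/(2s)}\Sigma\ll\Sigma$. This proves Proposition~\ref{main}.

\subsubsection{Proof of Proposition~\ref{high}}

All blocks have a size $m$ which is chosen below and depends only on $G$.

\medskip
\noindent\textbf{Attaching an ellipsoid to $v$.} Up to renaming the variables, the maps $v_J$ range over a set of $X^{o(K)}$ maps. For each such map $b$ consider the compact neighbourhood of zero
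$$
\Omega_b:=\{\xi\in\fy:\ |\xi|\le R^A,\ I(\xi\cdot b)\ge R^{-2^sA}\}.
$$
Choose a basis $\xi_i\in\Omega_b$ of $\fy$ with determinant of maximal modulus, and define a quadratic form by $Q_b(\sum t_i\xi_i):=\sum t_i^2$. By Cramer's rule, $Q_b\le d$ on $\Omega_b$. Conversely, if $Q_b(\xi)\le d^3$, then $\xi$ is a sum of at most $d^3$ vectors $t\xi_i$ with $|t|\le1$. Lemma~\ref{gauss}(b,d) then gives $I(\xi\cdot b)\ge R^{-A'}$, where $A'$ depends on $s$ and $d$ but not on $m$.

Given $v$, choose among the forms $Q_{v_J}$ a basis of their linear span, again with determinant of maximal modulus. It has at most $d^2$ elements. Let $Q$ be their sum. By Cramer's rule and positivity, $Q_{v_J}\le Q$ for every $J$. The ellipsoid $E(v):=\{\xi\in\fy:Q(\xi)\le d^3\}$ takes only $X^{o(K)}$ values as $v$ varies. By the above and Lemma~\ref{gauss}(c), for $\xi\in\fy$,
\begin{align}
|\xi|\le R^A\ \text{ and }\ |I(\xi\cdot v)|>R^{-A}\quad&\Longrightarrow\quad\xi\in E(v),\label{E1}\\
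\xi\in E(v)\quad&\Longrightarrow\quad I(\xi\cdot v_J)\ge R^{-A'}\ \text{ for all }J.\label{E2}
\end{align}

\noindent\textbf{Attaching a subspace and verifying (i).} Fix one of these ellipsoids $E$ and put $\|u\|_E:=\sup_{\xi\in E}\|\xi\cdot u\|$. Let $h:=2^{s+2}sd^2$ and $\rho_j:=R^{h^{j-d-1}}$ for $0\le j\le d+1$. Let $\fz_j$ be the span of the values of all $u\in M^\fy$ with $|u|\le2X$ and $\|u\|_E\le\rho_j$. These $d+2$ subspaces are nested, so $\fz_j=\fz_{j+1}$ for some $j\le d$. Put $\fz:=\fz_j$ and $\rho:=\rho_j$, and attach $\fz$ to every $v$ with $E(v)=E$. We take $C_1:=(C_0+2)h^{d+1}$, so that $\rho\ge X^{C_0+2}$.

By Lemma~\ref{liou}, $|\xi_\fz|\le(2X)^{C_0}\rho<R$ for all $\xi\in E$. With \eqref{E1} this proves (i). The same bound, and the equality $\fz_j=\fz_{j+1}$, show that for $u\in M^\fy$ with $|u|\le2X$,
\begin{equation}\label{gap}
\|u\|_E\le\rho^2\quad\text{if }u\in M^\fz,\qquad\qquad\|u\|_E>\rho^h\quad\text{if }u\notin M^\fz .
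\end{equation}

\noindent\textbf{Verifying (ii).} For $v$ with $E(v)=E$, label each $S$ by the coset $v_S+M^\fz$. We claim that these labellings satisfy the hypothesis of Lemma~\ref{count}. If not, there are two such elements $v,v'$ and a block $J$ with $v_J-v'_J=a+b$, where $a$ consists of $m$ diagonal components outside $M^\fz$ and $b$ consists of non-diagonal components in $M^\fz$.

If $\xi_i$ are the semi-axes of $E$, then $\|u\|_E\le\sum_i\|\xi_i\cdot u\|$. So by \eqref{gap} one semi-axis $\xi$ satisfies $\|\xi\cdot u\|>\rho^h/d$ for at least $m/d$ of the components $u$ of $a$. By \eqref{diag},
$$
I(\xi\cdot a)\ll\rho^{-hm/(sd)}=\rho^{-2^{s+2}md}.
$$
On the other hand $I(\xi\cdot b)\gg\rho^{-2md}$, by \eqref{gap} and Lemma~\ref{gauss}(b); if $s=1$ then $b=0$. Using \eqref{E2} and Lemma~\ref{gauss}(d) twice, we get
$$
I(\xi\cdot a)\gg R^{-2^{2s+1}A'}\rho^{-2^{s+1}md}.
$$
Since $R\le\rho^{h^{d+1}}$, the two bounds are incompatible for large $n$ once we fix $m\ge2^sA'h^{d+1}+1$. This proves the claim.

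The number of labels is at most a fixed power of $X$. By Lemma~\ref{count} there are thus $X^{o(K)}$ labellings. Each comes from at most $X^{K\rank M^\fz+o(K)}\le X^{o(K)}n^{\eta(\fz)}$ elements $v$. Summing over the $X^{o(K)}$ ellipsoids gives (ii).\hfill$\Box$

\section{The divergence theory}\label{s3}

In this section we prove Theorem~\ref{t2}, so we assume that $S_\theta(\psi)=\infty$. By Lemma~\ref{series} there is an admissible $\fz$ with $S(\fz)=\infty$. Fix one of least dimension $r$ and write $\eta:=\eta(\fz)$. Implied constants may now depend on $\fz$. We note that
\begin{equation}\label{stable}
\eta(\fz')/\dim\fz'\le\eta/r\qquad\text{for all admissible }\fz'\subset\fz .
\end{equation}
Indeed, if this fails for $\fz'$ of dimension $r'<r$, then $\eta(\fz')/(r'-\theta)\ge\eta/(r-\theta)$. The terms $t_j,t_j'$ of $S(\fz),S(\fz')$ then satisfy $t_j'\ge t_j^{(r'-\theta)/(r-\theta)}\ge\min\{1,t_j\}$, contrary to the minimality of $r$.

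The following statement says that the zero sets of words are ubiquitous.

\begin{prop}\label{ubi}
Let the first $d$ entries of $x^0\in\fg^k$ form a basis of $\fg$. After permuting the real coordinates, write $x=(y,z)\in\R^r\times\R^{D-r}$. Then the following holds for every sufficiently small product of balls $U=U_1\times U_2$ about $x^0$. Let $\cB(n,\Lambda)$ be the set of $(y,z)\in U$ such that no non-zero $v\in\cL(n)$ has a zero $(y',z)$ with $|y-y'|\le\Lambda n^{-\eta/r}$. Then
$$
\lim_{\Lambda\to\infty}\ \limsup_{n\to\infty}\,|\cB(n,\Lambda)|=0 .
$$
\end{prop}

\subsection{A ubiquity lemma}

We need a simple variant of the ubiquity theorems of \cite{BDV} which allows scales to be omitted.

\begin{lemma}\label{ul}
Let $U_1\subset\R^r$ be a ball, $0<\sigma\le r$, $\rho_{j+1}\le\rho_j/2$ and $\varphi_j\to0$. For $j$ in an infinite set $\cJ$, let $P_j\subset\R^r$ be a set whose $\rho_j$-neighbourhood covers $U_1$ up to measure $o(1)$. Put $a_j:=\min\{1,\varphi_j^\sigma\rho_j^{-r}\}$ and suppose that $\sum_{\cJ}a_j=\infty$. Then the points of $U_1$ lying within $\varphi_j$ of $P_j$ for infinitely many $j$ form a set of $\cH^\sigma$-measure $\cH^\sigma(U_1)$.
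\end{lemma}

\begin{proof}
Replace $P_j$ by a maximal $\rho_j$-separated subset of $P_j\cap2U_1$. Let $B\subset U_1$ be a ball. For large $j\in\cJ$, the concentric ball of half the radius contains $\asymp|B|\rho_j^{-r}$ points of $P_j$. Let $E_j$ be the union of the balls of radius $\frac12a_j^{1/r}\rho_j$ about them, so that $|E_j|\asymp a_j|B|$. For $i<j$, a ball of $E_i$ meets $\ll1+a_i(\rho_i/\rho_j)^r$ balls of $E_j$. Hence $|E_i\cap E_j|\ll(a_i+2^{i-j})a_j|B|$. The divergence Borel--Cantelli lemma gives $|\limsup E_j|\gg|B|$, with a constant independent of $B$. By the Lebesgue density theorem, almost every point of $U_1$ lies in infinitely many of the balls $B(p,\varphi_j^{\sigma/r})$ with $p\in P_j$. The Mass Transference Principle \cite{BV1} says that this implies the required statement for the balls $B(p,\varphi_j)$.
\end{proof}

\subsection{Proof of Theorem~\ref{t2} modulo Proposition~\ref{ubi}}

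We argue on slices, as in \cite{BV2}. Almost every $x^0$ qualifies for Proposition~\ref{ubi}, so it is enough to show that $\cH^{D-\theta}(\cW_k(\psi)\cap U)=\cH^{D-\theta}(U)$.

Put $\sigma:=r-\theta$, $n_j:=2^j/q'$ and $\varphi_j:=c\,\phi_j$ with $c$ a small constant. Let $\rho_j:=\Lambda_jn_j^{-\eta/r}$, where $\Lambda_j\to\infty$ so slowly that $\Lambda_{j+1}\le2\Lambda_j$ and the numbers $a_j$ of Lemma~\ref{ul} still have infinite sum. Since $\eta/r\ge sK/d\ge2$, we have $\rho_{j+1}\le\rho_j/2$. By Proposition~\ref{ubi}, $\ve_j:=|\cB(n_j,\Lambda_j)|+2^{-j}\to0$.

Choose disjoint finite sets of indices such that on the $i$-th set $\ve_j\le4^{-i}$ and $1\le\sum a_j\le2$. Their union $\cJ_0$ satisfies $\sum_{\cJ_0}a_j=\infty$ and $\sum_{\cJ_0}a_j\ve_j^{1/2}<\infty$. For $z\in U_2$ let $\cJ(z)$ consist of the $j\in\cJ_0$ for which the slice of $\cB(n_j,\Lambda_j)$ over $z$ has measure at most $\ve_j^{1/2}$. A given $j\in\cJ_0$ is excluded for a set of $z$ of measure at most $\ve_j^{1/2}$. Hence $\sum_{\cJ(z)}a_j=\infty$ for almost every $z$.

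For such $z$, Lemma~\ref{ul} applies to $\cJ(z)$ and the sets
$$
P_j(z):=\{y':v(y',z)=0\ \text{ for some non-zero }v\in\cL(n_j)\}.
$$
Let $\mathcal V$ be the set of $(y,z)\in U$ such that $y$ is within $\varphi_j$ of $P_j(z)$ for infinitely many $j$. Almost every slice of $\mathcal V$ has $\cH^\sigma$-measure $\cH^\sigma(U_1)$. Therefore $\cH^{D-\theta}(\mathcal V)=\cH^{D-\theta}(U)$. For $\theta=0$ this is Fubini's theorem. For $\theta>0$ it follows from the inequality $\int^*\cH^\sigma(\mathcal V_z)\,dz\ll\cH^{D-\theta}(\mathcal V)$ of \cite[Theorem~7.7]{Ma}.

Finally let $x\in\mathcal V\setminus\cN$. For infinitely many $j$ there is $v\in\cL(n_j)$ with $0<|v(x)|\ll2^{js}\varphi_j=c\,\psi(2^j)$. By Lemma~\ref{words}, $w:=qv(x)$ is a non-trivial element of $\Gamma_x$ with $\ell(w)\le2^j$. If $c$ is small, then $\dist(w,1)<\psi(2^j)\le\psi(\ell(w))$. As $\psi$ tends to zero, infinitely many of these $w$ are distinct. So $x\in\cW_k(\psi)$, as required.

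\subsection{Proof of Proposition~\ref{ubi}}

We bound the last successive minimum of a convex body by means of the first, and then round a real solution with prescribed value and derivative to an integer one. This device goes back to Davenport \& Schmidt \cite{DS}. Badziahin, Beresnevich \& Velani \cite{BBV} use it to establish ubiquity on manifolds.

\medskip
\noindent\textbf{A real word with a transversal zero.} As $\fz$ is admissible, it has a basis of vectors $u_l(x^0_{i(l,1)},\dots,x^0_{i(l,s)})$, $1\le l\le r$, with $u_l\in M^\fz$ and all $i(l,\cdot)\le d$. For $x$ near $x^0$ write $x_{d+l}=\sum_{i\le d}t_{li}(x)x_i$. In variables $\zeta_1,\dots,\zeta_k$, define $v_x\in\cL^\fz\otimes\R$ by
$$
v_x(\zeta):=\sum_{l=1}^ru_l\Big(\zeta_{d+l}-\sum_{i\le d}t_{li}(x)\zeta_i,\ \zeta_{i(l,2)},\dots,\zeta_{i(l,s)}\Big).
$$
It is homogeneous of degree $s$, it depends continuously on $x$, and $v_x(x)=0$. Only the $l$-th term involves $\zeta_{d+l}$, so the derivative of $v_{x^0}$ at $x^0$ maps onto $\fz$. We choose the coordinates $y$ so that $\partial_yv_{x^0}(x^0):\R^r\to\fz$ is invertible.

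\medskip
\noindent\textbf{The successive minima.} Put $\rho:=n^{-\eta/r}\le X^{-K/d}$. For $x\in U$ consider the convex body
$$
\mathcal C_x:=\{v\in\cL^\fz\otimes\R:\ |v_\va|\le n^{|\va|}\text{ for all }\va,\ \ |v(x)|\le X\rho\}.
$$
The first conditions define a body of volume $\asymp n^\eta$, which evaluation at $x$ maps into a ball of radius $\ll X$ in $\fz$. By the pigeonhole principle, $\mathcal C_x$ has volume $\gg n^\eta\rho^r=1$.

Fix $0<\delta<1$. If the first minimum of $\mathcal C_x$ with respect to $\cL^\fz$ is at most $\delta^s$, then $|v(x)|\le\ve:=(\delta n)^s\rho$ for some non-zero $v\in\cL^\fz(\delta n)$. Apply Proposition~\ref{main} with $\fa=\fz$ and $\delta n$ in place of $n$. By \eqref{stable} we have $\Sigma\le\delta$. By Lemma~\ref{cover}, the non-zero elements of $\cE$ account for measure at most $X^{o(K)-K/(sd)}$, which tends to zero. So these $x$ form a set of measure $O(\delta)+o(1)$ as $n\to\infty$. For all other $x\in U$, Minkowski's second theorem bounds the last minimum in terms of $\delta$. Hence
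\begin{equation}\label{round}
\cL^\fz+\Lambda_0\,\mathcal C_x=\cL^\fz\otimes\R\qquad\text{for some }\Lambda_0=\Lambda_0(\delta).
\end{equation}

\noindent\textbf{Rounding.} Let $x=(y,z)$ satisfy \eqref{round} and let $b$ be a large constant. Choose $v\in\cL^\fz$ in $b\Lambda_0Xv_x+\Lambda_0\mathcal C_x$. Then $v\in\cL(\Lambda_1n)$ for some $\Lambda_1=\Lambda_1(\delta)$. The map $f:=v/(b\Lambda_0X)$ takes values in $\fz$ and satisfies $|f(x)|\le\rho/b$, and its coefficients differ from those of $v_x$ by $O(1/b)$. If $U$ is small and $b$ is large, then $\partial_yf$ is as close as we wish to $\partial_yv_{x^0}(x^0)$ throughout $2U$. In particular $v\ne0$. By the inverse function theorem, $f(y',z)=0$ for some $y'$ with $|y'-y|\le\rho$. Thus $x\notin\cB(\Lambda_1n,\Lambda_1^{\eta/r})$. Since $\delta$ was arbitrary and $\cB(n,\Lambda)$ decreases with $\Lambda$, the proposition follows.\hfill$\Box$

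\section{The theory at the critical exponent}

In this section we prove Theorem~\ref{t3}. Now $k$ is arbitrary, the structure constants are rational and $\alpha:=\alpha_k$. The space $V:=\cL\otimes\R$ then embeds in the space of polynomial maps. For a rational subspace $W\subset V$ and $i\ge1$, let $W_i(x)$ consist of the $v\in W$ which vanish at $x$ and have no terms of degree less than $i$. Off a proper algebraic set, $\dim W_i(x)$ equals a constant $w_i$, and $w_1<\dim W$ if $W\ne0$. In view of Lemma~\ref{words}, the formula for the weighted exponent in \cite[Theorem~1.10]{ABRS2} reads
\begin{equation}\label{abrs}
\alpha=\max_{W\ne0\ \mathrm{rational}}\ \frac{w_1+\dots+w_s}{\dim W-w_1}\,.
\end{equation}
If $\alpha=0$, then evaluation at almost every $x$ is injective on $V$, and $\Gamma_x$ is discrete by Lemma~\ref{words}. We therefore assume that $\alpha>0$.

\subsection{Reduction to bounded trajectories}

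Fix $W$ of least dimension $N$ attaining the maximum in \eqref{abrs}, and identify $W\cap\cL$ with $\Z^N$. Let $a_t$ be the diagonal matrix with $N-w_1$ entries $e^{\alpha t}$ and $w_i-w_{i+1}$ entries $e^{-it}$ for $1\le i\le s$. By \eqref{abrs} it has determinant one. Linear algebra over the field $\Q(x)$ gives $g\in\SL_N(\Q(x))$ such that, off a proper algebraic set, $g(x)$ maps each $W_i(x)$ onto the span of the coordinates with exponent at most $-i$. For such $x$, uniformly in $t\ge0$ and $v\in W$,
\begin{equation}\label{dani}
|a_tg(x)v|\asymp\max\big\{e^{\alpha t}|v(x)|,\ \max_\va e^{-|\va|t}|v_\va|\big\},
\end{equation}
because the distance from $v$ to $W_{i+1}(x)$ is comparable to $|v(x)|+\sum_{|\va|\le i}|v_\va|$.

Suppose that the theorem fails. By Lemma~\ref{words}, \eqref{dani} and Mahler's criterion, there is then a set $E$ of positive measure such that all the lattices $a_tg(x)\Z^N$ with $x\in E$ and $t\ge0$ lie in one compact set. We derive a contradiction using Shah's scheme for expanding translates \cite{Sh09}, together with the rationality of $g$.

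Let $\SL_N$ act on $\bigwedge\fsl_N$ by the adjoint representation. For a $\Q$-subgroup $F$, let $p_F$ be a non-zero integer vector in the top exterior power of its Lie algebra.

\begin{theorem}[Ratner; Dani \& Margulis; Shah]\label{rat}
Let $\Theta_i:\R^D\to\SL_N(\R)$ be polynomial maps of bounded degree and let $B_i$ be balls. Suppose that the images of normalised Lebesgue measure on $B_i$ under $x\mapsto\Theta_i(x)\Z^N$ converge to a compactly supported probability measure which is invariant under $\exp(\R Y)$, with $Y\ne0$ nilpotent. Then there are a $\Q$-subgroup $F$ with $F(\R)/F(\Z)$ compact and a constant $C$ such that, for every $\delta>0$ and all large $i$, some $\gamma\in\SL_N(\Z)$ satisfies
$$
|\Theta_i(x)\gamma p_F|\le C\qquad\text{and}\qquad|Y\wedge\Theta_i(x)\gamma p_F|\le\delta\qquad\text{for all }x\in B_i.
$$
\end{theorem}

This is the usual combination of measure classification and linearisation. By \cite{Ra} and \cite[Proposition~3.2]{Sh91}, the ergodic components of the limit live on translates of orbits of $\Q$-subgroups, and here these orbits are compact. By countability, the singular set belonging to one such $F$ has a compact subset of positive measure. The two inequalities then come from the second alternative in \cite[Theorem~4.1]{Sh96}, which is the polynomial version of the linearisation theorem of \cite{DM}.

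\subsection{An invariant limit measure}

We grade $\fsl_N$ and $\bigwedge\fsl_N$ by the weights of $a_t$. Let $\fp\subset\fsl_N$ be the sum of the spaces of non-positive weight. It is the Lie algebra of the stabiliser of the flag $g(x)W_i(x)$. Let $\lambda_0$ be the least positive weight in $\bigwedge\fsl_N$. Write the action of $g(x)$ on $\bigwedge\fsl_N$ as $P(x)/\Delta(x)$, where $\Delta$ and the entries of $P$ are integer polynomials of degree at most $h$. Put $\kappa:=\lambda_0/(2h+2)$.

Since $\alpha>0$, we have $W_1(x)\ne0$. No non-zero $v$ vanishes on an open set, so $W_1(x)$ is not locally constant. Hence for some real coordinate the matrix $Z(x):=(\partial_jg(x))g(x)^{-1}$ does not lie identically in $\fp$. Let $\lambda\ge\lambda_0$ be the largest weight whose component $Z_\lambda$ is not identically zero. Choose a density point $x^0$ of $E$ at which $g$ is regular, $\Delta(x^0)\ne0$ and $Y:=Z_\lambda(x^0)\ne0$. The matrix $Y$ is nilpotent and orthogonal to $\fp$.

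Let $B_t:=B(x^0,e^{-\kappa t})$, and push normalised Lebesgue measure on $B_t$ forward by $x\mapsto a_tg(x)\Z^N$. As $x^0$ is a density point, along some sequence $t\to\infty$ these measures converge to a compactly supported probability measure. For $x\in B_t$, the curve
$$
u\mapsto a_tg(x+ue^{-\lambda t}\mathbf e_j)\,\big(a_tg(x)\big)^{-1}
$$
starts at the identity and has logarithmic derivative $e^{-\lambda t}\Ad(a_t)Z=Y+o(1)$. So it tends to $\exp(uY)$, uniformly for $x\in B_t$ and bounded $u$. The shift $ue^{-\lambda t}$ is negligible compared with the radius of $B_t$. Hence the limit measure is invariant under $\exp(\R Y)$.

Take a basis $Y_l$ of $\fsl_N$ consisting of nilpotent matrices. Near $x^0$ we can write $g(x)=\prod_l\exp(f_l(x)Y_l)\,g(x^0)$ with $f_l$ analytic. Replacing the $f_l$ by Taylor polynomials of large fixed degree gives a polynomial map $\tilde g$ such that $a_t\tilde g(x)(a_tg(x))^{-1}\to1$ uniformly on $B_t$. We apply Theorem~\ref{rat} to the maps $a_t\tilde g$. For any $\delta>0$ we obtain arbitrarily large $t$, and a conjugate $F'=\gamma F\gamma^{-1}$ with $p:=\gamma p_F$, such that
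\begin{equation}\label{lin}
|a_tg(x)p|\le2C\qquad\text{and}\qquad|Y\wedge a_tg(x)p|\le2\delta\qquad(x\in B_t).
\end{equation}

\subsection{Completing the proof of Theorem~\ref{t3}}

\noindent\textbf{The vector $g(x)p$ has no positive weights.} A coordinate of $P(x)p$ of positive weight is an integer polynomial of degree at most $h$. By \eqref{lin} it is $\ll e^{-\lambda_0t}$ on $B_t$, so its coefficients are $\ll e^{(h\kappa-\lambda_0)t}$. For large $t$ they vanish. Fix such a $t$ and the corresponding $p$. Then $a_{t'}g(x)p$ is bounded for $t'\ge0$, at every $x$ where $g$ is regular.

\medskip
\noindent\textbf{The group $F'$ is reductive.} Let $W'\subset W$ be the space of vectors fixed by the unipotent radical of $F'$. It is non-zero and rational. For $x\in E$ and $t'\ge0$ write $a_{t'}g(x)=b\gamma'$, with $b$ in a fixed compact set and $\gamma'\in\SL_N(\Z)$. As $t'$ varies, the integer vector $\gamma'p$ stays bounded, so it takes finitely many values. It determines the Lie algebra of $\gamma'F'\gamma'^{-1}$, and so it determines $\gamma'W'$. Therefore $a_{t'}g(x)(W'\cap\Z^N)$ has bounded covolume in its span. By \eqref{dani}, for almost every $x$ this covolume is comparable to
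$$
\exp\big(t'\,[\alpha(\dim W'-w_1')-w_1'-\dots-w_s']\big),
$$
where the $w_i'$ belong to $W'$. Thus $W'$ also attains the maximum in \eqref{abrs}. By minimality $W'=W$, so the unipotent radical is trivial. As $F'(\R)/F'(\Z)$ is compact, Godement's criterion \cite{BHC} shows that the Lie algebra $\ff'$ of $F'$ contains no non-zero nilpotent rational matrix.

\medskip
\noindent\textbf{The contradiction.} Let $x$ be a rational point at which $g$ is regular. The rational subspace $\ff_x:=\Ad(g(x))\ff'$ meets the sum of the negative weight spaces trivially, because that sum is rational and consists of nilpotent matrices. So in a basis of $\ff_x$ adapted to the filtration by weights, every vector has highest weight at least zero. The sum of these highest weights is the highest weight occurring in $g(x)p$, which is at most zero. Hence $\ff_x\subset\fp$, that is, $g(x)p\in\bigwedge\fp$. Rational points are dense, so this holds wherever $g$ is regular.

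Now take $x\in E\cap B_t$. Since $Y$ is orthogonal to $\fp$,
$$
|Y\wedge a_tg(x)p|=|Y|\,|a_tg(x)p|\ge c\,|Y|,
$$
where $c>0$ depends only on the compact set, because $p$ is a non-zero integer vector. This contradicts \eqref{lin} if $\delta<c|Y|/2$, and Theorem~\ref{t3} is proved.

\end{document}
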